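\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Lip}{\operatorname{Lip}}

\title{The sharp asymptotics of the angle criterion for averaged projections and robust Banach property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract}. Oppenheim proved that the averaged projections method for $N$ projections of norm close to one in a Banach space converges uniformly if the cosines of the pairwise angles are less than $\frac{1}{8N-11}$. From this he deduced a criterion for robust Banach property (T). For orthogonal projections the optimal threshold is $\frac{1}{N-1}$. We show that in Banach spaces the optimal threshold is $\frac{1}{N+e-3+o(1)}$, that it is at least $\frac{1}{N+1}$ for every $N$, and that it is strictly below the Hilbert value for every $N\geq 4$. We also prove a criterion that does not involve the number of projections. These bounds carry over to robust Banach property (T).

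\section{Introduction}

Robust Banach property (T) was introduced by Oppenheim in \cite{Opp} as a relative of Lafforgue's strong property (T) \cite{Laf}. Like Lafforgue's property, it yields fixed point theorems and Banach expanders. We use it in the following form, which implies the formulation with length functions in \cite{Opp}.

\begin{definition}
A locally compact group $G$ has robust Banach property (T) with respect to a class $\mathcal E$ of Banach spaces if there are a compact set $K\subseteq G$, a number $s_0>0$ and real symmetric functions $f_n\in C_c(G)$ of integral $1$ with the following property. For the strongly continuous representations $\pi$ on spaces in $\mathcal E$ with $\sup_{g\in K}\|\pi(g)\|\le e^{s_0}$, the operators $\pi(f_n)$ converge in norm, uniformly in $\pi$, to a projection on the invariant vectors.
\end{definition}

The main theorem of \cite{Opp} derives this property from a bound on the angles between $N$ compact generating subgroups. It rests on a theorem about projections.

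Let $P_1,\dots,P_N$ be projections in a Banach space. Assume that for $i\neq j$ we are given a projection $P_{ij}=P_{ji}$ on $\operatorname{Im}P_i\cap\operatorname{Im}P_j$ with $P_{ij}P_i=P_{ij}P_j=P_{ij}$. Following \cite{Opp}, put
$$\cos\angle(P_i,P_j)=\max\{\|P_iP_j-P_{ij}\|,\|P_jP_i-P_{ij}\|\},\qquad T=\frac{P_1+\dots+P_N}{N}.$$
Throughout, a \emph{matrix} is a symmetric array $c=(c_{ij})_{i\ne j}$ with entries in $[0,1)$.

\begin{definition}
A matrix $c$ forces convergence if there are $\beta>1$, $C\geq0$ and $r<1$ with the following property. Whenever $\|P_i\|\le\beta$ and $\cos\angle(P_i,P_j)\le\beta c_{ij}$ for all $i\neq j$, there is a projection $T^\infty$ on $\bigcap_i\operatorname{Im}P_i$ with $\|T^n-T^\infty\|\le Cr^n$ for all $n$.

We denote by $\gamma_N$ the supremum of all $\gamma$ such that the constant matrix $\gamma$ of size $N$ forces convergence.
\end{definition}

In this notation, \cite[Theorem 3.12]{Opp} gives $\gamma_N\geq\frac1{8N-11}$. The same constant appears in the later Banach \.Zuk criterion for partite complexes \cite{OppZuk}, where it is remarked that \cite[Theorem 2.2]{OppAngle} allows some improvement.

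For orthogonal projections in Hilbert spaces, angle criteria go back to Dymara and Januszkiewicz \cite{DJ}. Ershov and Jaikin-Zapirain \cite{EJ} obtained the optimal threshold $\frac1{N-1}$, and Kassabov \cite{Kas} extended it to unequal angles. The Banach version of Garland's method \cite{OppGar} recovers the classical constants in reflexive spaces. However, it needs two-sided estimates on the links, and these fail for the bipartite graphs that describe angles.

It is natural to ask whether $\gamma_N=\frac1{N-1}$. Our main result answers this negatively and determines the asymptotic size of the defect.

\begin{theorem}\label{main}
\begin{enumerate}
\item For every $N\geq2$, the constant matrix $\frac1{N+1}$ of size $N$ forces convergence.
\item For every $N\geq4$, we have $\gamma_N<\frac1{N-1}$.
\item As $N\to\infty$,
$$\frac1{\gamma_N}=N+e-3+o(1).$$
\end{enumerate}
\end{theorem}

Thus for all large $N$ the integer $8N-11$ can be replaced by $N$, and by no smaller integer. The upper bounds on $\gamma_N$ come from norm one projections in finite dimensional spaces.

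For unequal angles we obtain conditions in which $N$ does not appear.

\begin{theorem}\label{rows}
There is an absolute constant $m_*>0$ with the following property. Let $c$ be a matrix of any size with entries at most $m$, where $0<m<1$, and let $\rho=\max_i\sum_{j\neq i}c_{ij}$. Then $c$ forces convergence in each of the following cases:
\begin{enumerate}
\item $\rho<\frac{1-m}{2}$.
\item $m\le m_*$ and $\rho\le1-2m$.
\end{enumerate}
\end{theorem}

\subsection{The criterion for groups}

Let $K_1,\dots,K_N$ be compact subgroups generating a dense subgroup of a locally compact group $G$. Assume that each $K_{ij}=\overline{\langle K_i,K_j\rangle}$ is compact. Let $k_i$ and $k_{ij}$ be the Haar probability measures of $K_i$ and $K_{ij}$. For a Banach space $X$, let $\lambda$ be the left regular representation on $L^2(K_{ij};X)$ and put
$$\cos^X\angle(k_i,k_j)=\cos\angle(\lambda(k_i),\lambda(k_j)),$$
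where $P_{ij}=\lambda(k_{ij})$.

\begin{theorem}\label{groups}
Let $c$ be a matrix that forces convergence. Let $\mathcal E$ be the class of all Banach spaces $X$ with $\cos^X\angle(k_i,k_j)\le c_{ij}$ for all $i\ne j$. Then $G$ has robust Banach property (T) with respect to $\mathcal E$. Moreover, for $X\in\mathcal E$ the group $G$ has property $F_X$: every continuous affine isometric action on $X$ has a fixed point.

In particular, one may take $c_{ij}=\frac1{N+1}$ for every $N$, and $c_{ij}=\frac1N$ for all large $N$. With $c_{ij}=\frac1{N-1}$ the conclusion is false for every $N\geq3$.
\end{theorem}

In \cite[Theorem 4.3]{Opp} the cosines must be uniformly less than $\frac1{8N-11}$, and the subgroups must be open.

\begin{remark}
We do not determine $\gamma_N$ for any fixed $N\geq3$. For the group criterion we show only that the best constant lies in $[\gamma_N,\frac1{N-1}]$. Also, our $\beta$ and $s_0$ come from a compactness argument, whereas those of \cite{Opp} are explicit.
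\end{remark}

\subsection{The method}

The proof in \cite{Opp} follows the quantities $\|(P_i-P_j)x\|$ along the iteration. We instead attach to $x$ a point of $\bigcap_{i\in S}\operatorname{Im}P_i$ for each small set $S$, and move all these points together with $x$. The distances between neighbouring points then satisfy linear inequalities like those in Dobrushin's uniqueness theorem \cite{Dob}.

The coefficients in these inequalities are angles between projections on intersections. We control them by a Banach substitute for the Hilbert space estimates of Kassabov \cite{Kas} and for Oppenheim's descent of spectral gaps \cite{OppTD}.

\medskip\noindent\textbf{Structure of this paper.} Section 2 recalls known facts. Section 3 proves Theorems \ref{main} and \ref{rows}. Section 4 passes to groups. Section 5 gives applications and the example that completes Theorem \ref{groups}. One elementary verification is placed in the appendix.

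\section{Background}

\subsection{Representations of compact groups}

Let $\pi$ be a strongly continuous representation of a compact group $K$ on $X$, and let $\nu$ be a finite signed measure on $K$. The map $v\mapsto(g\mapsto\pi(g^{-1})v)$ intertwines $\pi$ with $\lambda$. Hence, as in \cite{Sal} and \cite[Section 2]{Opp},
\begin{equation}\label{transfer}
\|\pi(\nu)\|\le\Big(\sup_{g\in K}\|\pi(g)\|\Big)^2\|\lambda(\nu)\|_{B(L^2(K;X))}.
\end{equation}

\subsection{Angles in vector valued spaces}\label{vector}

We use the following facts from \cite[Section 4]{Opp}. A bound on $\cos^X\angle(k_i,k_j)$ is preserved by subspaces and $\ell_2$-sums. If $\cos^{\mathbb C}\angle(k_i,k_j)\le a\le 1$, then $\cos^X\angle(k_i,k_j)$ is at most:
\begin{itemize}
\item $Da$, when $X$ is within Banach--Mazur distance $D$ of a Hilbert space;
\item $2(a/2)^\theta$, when $X$ is strictly $\theta$-Hilbertian, that is, $X=[X_0,H]_\theta$ with $H$ a Hilbert space.
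\end{itemize}
For $2\le p<\infty$, an $L^p$ space is strictly $\frac2p$-Hilbertian.

\subsection{Fixed points}\label{fixed}

Robust Banach property (T) with respect to the $\ell_2$-sum $\mathbb C\oplus X$ implies property $F_X$ \cite[Appendix]{Opp}.

\section{Averaged projections in a Banach space}

We write $[N]=\{1,\dots,N\}$ and abbreviate $S\cup\{j\}$ to $Sj$. The distance from a point to a set is denoted by $d$.

\subsection{Affine systems}

It is convenient to work with affine maps and $\beta=1$.

\begin{definition}
A $c$-system on a Banach space $X$ consists of continuous affine idempotent maps $P_i$ and $P_{ij}=P_{ji}$ such that, for all $i\neq j$,
$$\Lip(P_i)\le1,\qquad P_iP_{ij}=P_{ij}P_i=P_{ij},\qquad\Lip(P_iP_j-P_{ij})\le c_{ij}.$$
Put $X_i=\operatorname{Im}P_i$ and $X_S=\bigcap_{i\in S}X_i$, with $X_\emptyset=X$. Let $\mathcal S$ be the closure, for uniform convergence on bounded sets, of the convex hull of all products of the $P_i$.

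The matrix $c$ is admissible if, for every $c$-system, $\mathcal S$ contains a map with image in $X_{[N]}$.
\end{definition}

The set $\mathcal S$ is a semigroup of affine $1$-Lipschitz maps fixing $X_{[N]}$ pointwise. With the origin in $\operatorname{Im}P_{ij}$ we have $(P_iP_j)^n-P_{ij}=(P_iP_j-P_{ij})^n\to0$. So $P_{ij}\in\mathcal S$, its image is $X_{ij}$, and all matrices of size at most $2$ are admissible.

For $w\in X_j$ and $w'\in X_k$ we have
\begin{align}
\|P_kw-P_{jk}w\|&\le c_{jk}\,d(w,X_{jk}),\label{basic1}\\
d(w,X_{jk})&\le\frac{\|w-w'\|}{1-c_{jk}}.\label{basic2}
\end{align}
The first holds because $P_kP_j-P_{jk}$ vanishes on $X_{jk}$. For the second, note that
$$d(w,X_{jk})\le\|w-P_jw'\|+\|P_jw'-P_{jk}w'\|\le\|w-w'\|+c_{jk}\,d(w',X_{jk}),$$
and combine this with the symmetric inequality. We also use repeatedly that a $1$-Lipschitz map fixing a set $Y$ moves $x$ by at most $2d(x,Y)$.

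\begin{lemma}\label{limit}
Let $c$ be admissible. For every $c$-system, $T^n$ converges uniformly on bounded sets to a retraction $P$ on $X_{[N]}$, and $PP_i=P$ for all $i$.
\end{lemma}

\begin{proof}
Move the origin into $X_{[N]}$, so that all the maps are linear. Elements of $\mathcal S$ induce contractions on $X/X_{[N]}$, and one of them induces $0$. So some convex combination $W$ of products induces an operator of norm at most $\frac12$. Since $P_i^2=P_i$, we may assume that these products have a common length $l$.

Then $T^l=N^{-l}W+(1-N^{-l})W'$ with $W'\in\mathcal S$. Hence $T^l$ induces a strict contraction on the quotient. As $\|T^{n+1}x-T^nx\|\le2d(T^nx,X_{[N]})$, the powers $T^n$ converge in norm to a projection $P$ on $X_{[N]}$.

The adjoint operators also form a $c$-system. Applying the above to it gives $P_i^*P^*=P^*$.
\end{proof}

The next lemma is a standard rescaling argument; compare \cite{SalLoc}.

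\begin{lemma}\label{perturb}
Every admissible matrix forces convergence.
\end{lemma}

\begin{proof}
Put $D(v)=\max_i\|P_iv-v\|$. We claim that there are $l$ and $\beta>1$ such that $D(T^lv)\le\frac12D(v)$ for all $v$, whenever $\|P_i\|\le\beta$ and $\cos\angle(P_i,P_j)\le\beta c_{ij}$.

Suppose not. Then for all $l,n$ there is a family of projections with $\beta=1+\frac1n$, and a vector $v$ with $D(v)=1$ and $D(T^lv)>\frac12$. Since $P_iP_jv-P_{ij}v=(P_iP_j-P_{ij})(v-P_{ij}v)$, we have
$$(1-\beta c_{ij})\|v-P_{ij}v\|\le\|v-P_iP_jv\|\le1+\beta.$$
Move the origin to $v$. For large $n$, the resulting affine maps $P_i,P_{ij}$ have uniformly bounded Lipschitz constants and values at $0$. Take an ultraproduct over $n$, and then the $\ell_\infty$-sum over $l$. This gives one $c$-system with $D(T^l0)\geq\frac12$ for all $l$, contrary to Lemma \ref{limit}.

By the claim,
$$\|T^{n+1}v-T^nv\|\le D(T^nv)\le2^{-\lfloor n/l\rfloor}(1+\beta)\beta^l\|v\|.$$
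So $T^n$ converges at a uniform geometric rate. The limit has image in $\bigcap_i\operatorname{Im}P_i$ and is the identity there.
\end{proof}

Suppose that the principal submatrix on $S$ is admissible. We denote by $P_S$ the map that Lemma \ref{limit} gives for $(P_i)_{i\in S}$, and we set $P_\emptyset=I$. The map $P_S$ absorbs, on both sides, every element of the semigroup $\mathcal S$ of this subsystem. In particular, it is the only element of that semigroup with image in $X_S$.

For distinct $j,k\notin S$, when the maps involved are defined, put
$$c^S_{jk}=\max\{\Lip(P_{Sj}P_{Sk}-P_{Sjk}),\Lip(P_{Sk}P_{Sj}-P_{Sjk})\}.$$
If $c^S_{jk}<1$, then \eqref{basic1} and \eqref{basic2} apply to $P_{Sj},P_{Sk},P_{Sjk}$ with this constant.

\subsection{Three projections}

In the next two lemmas $N=3$, $\{i,j,k\}=\{1,2,3\}$, and all entries of $c$ are at most $\gamma$. Comparing with $P_kx$ in \eqref{basic1} gives
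\begin{equation}\label{three}
\|P_{jk}x-P_{ik}x\|\le\gamma\big(d(x,X_{jk})+d(x,X_{ik})\big)\qquad(x\in X_{ij}).
\end{equation}

\begin{lemma}\label{triangle}
If $\gamma<\sqrt2-1$, then $c$ is admissible.
\end{lemma}

\begin{proof}
We may assume $\gamma>0$. Let $R_0,R_1,\dots$ run periodically through $P_{12},P_{23},P_{13}$, and let $Y_n=\operatorname{Im}R_n$. Put $x_n=R_n\cdots R_0x$ and $d_n^\pm=d(x_n,Y_{n\pm1})$. By \eqref{three},
$$d_1^+\le\|x_1-P_{13}x_0\|\le\gamma(d_0^++d_0^-).$$
By \eqref{basic1},
$$\|x_2-P_{13}x_0\|=\|P_{13}P_{23}x_0-P_{13}P_3x_0\|\le\gamma d_0^+.$$
The same holds at every step, so
$$d_{n+1}^+\le\gamma(d_n^++d_n^-),\qquad d_{n+2}^-\le\|x_{n+2}-x_{n+1}\|\le\gamma(2d_n^++d_n^-).$$
Let $\theta=\sqrt{\gamma(1+\sqrt2)}<1$. By induction, $d_n^+\le C\theta^n$ and $d_n^-\le\sqrt2\,C\theta^n$, with $C$ uniform for $x$ in a bounded set. Hence $x_n$ converges uniformly on bounded sets, and the limit lies in every $Y_n$.
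\end{proof}

\begin{lemma}\label{descent}
If $\gamma\le\ell-\ell^2$ with $0<\ell<\frac5{12}$, then
$$c^{\{j\}}_{ik}\le\ell\qquad\text{and}\qquad c^{\{j\}}_{ik}\le c_{ik}+c^{\{k\}}_{ij}c^{\{i\}}_{jk}.$$
\end{lemma}

\begin{proof}
As $\gamma<\frac14$, the map $P=P_{123}$ exists. Move the origin into its image and put $Q_i=P_{jk}-P$. Then $Q_iQ_k=P_{jk}P_{ij}-P$. Since $P_{jk}P_{ij}=P_{jk}P_kP_iP_{ij}$,
\begin{equation}\label{quadratic}
Q_iQ_k=B_{ik}+(Q_iQ_j)(Q_jQ_k),\qquad B_{ik}=P_{jk}(P_kP_i-P_{ik})P_{ij}.
\end{equation}
Here $\|B_{ik}\|\le c_{ik}$ and $Q_iB_{ik}=B_{ik}$. This proves the second inequality. For the first, we show that $(Q_iQ_k)$ is the small solution of the quadratic system \eqref{quadratic}.

\textbf{Step 1.} Call a product of $Q$'s reduced if adjacent indices differ. We show that reduced products of length $n$ have norm at most $Cr^n$, where $r=\frac7{12}$.

Let $\sigma(x)$ be the sum of the distances from $x$ to $X_{12},X_{13},X_{23}$. For $x\in X_{ij}$ put $x'=P_{jk}x$. By \eqref{three},
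$$d(x',X_{ik})\le\|x'-P_{ik}x\|\le\tfrac14\sigma(x).$$
Since $x'\in X_j$ and $P_{ik}x\in X_i$, inequality \eqref{basic2} gives $d(x',X_{ij})\le\frac13\sigma(x)$. Thus $\sigma(x')\le r\sigma(x)$.

Applying the maps $P_{jk}$ cyclically to $x$ therefore produces a sequence converging to a point of $X_{123}$. This point is $Px$, because $P$ is constant along the sequence. Summing the steps gives $\|x-Px\|\le\frac2{1-r}\sigma(x)$. The two estimates together prove the assertion.

\textbf{Step 2.} Consider the families of operators $(\tau_{ik})_{i\ne k}$ with $\|\tau_{ik}\|\le\ell$ and $Q_i\tau_{ik}=\tau_{ik}$. The map $(\tau_{ik})\mapsto(B_{ik}+\tau_{ij}\tau_{jk})$ preserves this set and has Lipschitz constant at most $2\ell<1$. Let $\tau$ be its fixed point, and put $\Theta_{ik}=Q_iQ_k-\tau_{ik}$. By \eqref{quadratic},
$$\Theta_{ik}=Q_iQ_j\Theta_{jk}+\Theta_{ij}\tau_{jk}.$$
Let $\delta$ be the supremum of $r^{-n}\|W\Theta_{ik}\|$ over all $i\neq k$, all $n\geq1$, and all reduced products $W$ of length $n$ whose rightmost factor is $Q_i$. By Step 1, $\delta$ is finite. The last identity gives $\delta\le(r+\ell)\delta$, and $r+\ell<1$. Hence $\Theta_{ik}=Q_i\Theta_{ik}=0$, and so $\|Q_iQ_k\|\le\ell$.
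\end{proof}

\subsection{Configurations}\label{config}

We return to general $N$. Fix $h$ with $0\le h\le N-2$ and numbers $m_0,\dots,m_h\in(0,1)$, and make the following assumption.
\begin{quote}
(H) All principal submatrices of size at most $h+2$ are admissible, and $c_{ij}\le m_0$. For $1\le s\le h$ we have $m_{s-1}\le m_s-m_s^2$ and $m_s<\frac5{12}$.
\end{quote}
Apply Lemma \ref{descent} to the triples $P_{Si},P_{Sj},P_{Sk}$, by induction on $|S|$. This gives
\begin{align}
c^S_{jk}&\le m_{|S|}&&(|S|\le h),\label{level}\\
c^{Sk}_{ij}&\le c^S_{ij}+c^{Si}_{jk}c^{Sj}_{ik}&&(|S|<h).\label{entry}
\end{align}

A \emph{configuration} is a family of points $x_S\in X_S$, indexed by the sets $S$ with $|S|\le h+1$. For $j\notin S$ put
$$f(S,j)=\begin{cases}\|x_S-x_{Sj}\|&|S|\le h,\\ d(x_S,X_{Sj})&|S|=h+1.\end{cases}$$
The \emph{update at $k$} is the configuration
$$x'_S=P_{S\cup\{k\}}\,x_{S\setminus\{k\}}.$$
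Note that $x'_\emptyset=P_kx_\emptyset$. We always start from $x_S=P_Sx$, so the initial values of $f$ are bounded when $x$ ranges over a bounded set.

\begin{lemma}\label{update}
Let $f'$ correspond to the update at $k$. Let $|S|\le h$, $j\notin S$ and $j\ne k$.
\begin{enumerate}
\item[(a)] If $k\notin S$, then $f'(S,k)=0$ and $f'(Sk,j)\le f'(S,j)$.
\item[(b)] With $R=S\setminus\{k\}$, we have $f'(S,j)\le f(R,j)+c^R_{jk}f(Rj,k)$.
\item[(c)] If $|S|=h$ and $k\notin S$, then $f(Sj,k)\le\dfrac{f(S,j)+f(S,k)}{1-m_h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because every updated point lies in $X_k$ and is unchanged when $k$ is added to its index set. For (b),
$$f'(S,j)\le\|P_{Rk}x_R-P_{Rk}x_{Rj}\|+\|P_{Rk}x_{Rj}-P_{Rjk}x_{Rj}\|.$$
The first term is at most $f(R,j)$. By \eqref{basic1}, the second is at most $c^R_{jk}\,d(x_{Rj},X_{Rjk})\le c^R_{jk}f(Rj,k)$. Part (c) is \eqref{basic2} for the points $x_{Sj}$ and $x_{Sk}$.
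\end{proof}

\subsection{Averaged updates}

Put
$$\rho_s=\max_{|S|=s,\ j\notin S}\ \sum_{k\notin Sj}c^S_{jk}.$$

\begin{lemma}\label{averaged}
Assume (H). Suppose that $z_0,\dots,z_h\in[0,1)$ satisfy $z_h\geq\frac12$ and
\begin{equation}\label{test}
\frac{\rho_s}{(1-m_s)(1-z_s)}<1+s(1-m_{s-1})z_{s-1}\qquad(0\le s\le h),
\end{equation}
where the right side is $1$ for $s=0$. Then $\mathcal S$ contains a map with image in $X_{[N]}$.
\end{lemma}

\begin{proof}
Let $F_0=1$ and $F_{s+1}=\frac{F_s}{(1-m_s)(1-z_s)}$. Suppose that a configuration satisfies $f(S,j)\le CF_{|S|}$ for $|S|\le h$. By Lemma \ref{update}(c) and $z_h\geq\frac12$, the same bound holds for $|S|=h+1$.

The average of the $N$ updates is a configuration with base point $Tx_\emptyset$. Let $\bar f$ correspond to it, and let $|S|=s\le h$. In Lemma \ref{update}, separate the cases $k=j$, $k\notin Sj$ and $k\in S$. This gives
\begin{align*}
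\frac NC\bar f(S,j)&\le(N-1-s)F_s+\rho_sF_{s+1}+s(F_{s-1}+m_{s-1}F_s)\\
&=F_s\Big(N-1+\frac{\rho_s}{(1-m_s)(1-z_s)}-s(1-m_{s-1})z_{s-1}\Big)<NF_s.
\end{align*}
So each averaged update multiplies $C$ by a fixed factor less than $1$. It follows that $\max_jd(T^nx,X_j)$, and hence $\|T^{n+1}x-T^nx\|$, decays geometrically, uniformly on bounded sets. The limit of $T^n$ is the required map.
\end{proof}

\begin{proposition}\label{allN}
The constant matrix $\frac1{N+1}$ of size $N$ is admissible.
\end{proposition}

\begin{proof}
We use induction on $N$, so all proper principal submatrices are admissible. With $M_s=1/m_s$, the condition $m_{s-1}\le m_s-m_s^2$ reads
$$M_{s-1}\geq M_s+1+\frac1{M_s-1}.$$

For $3\le N\le8$ we use the numbers
$$(L_3,\dots,L_8)=(2.42,\ 4.125,\ 5.445,\ 6.67,\ 7.85,\ 9).$$
They satisfy $L_{n+1}\geq L_n+1+\frac1{L_n-1}$, $L_n\le n+1$ and $L_3>1+\sqrt2>\frac{12}5$. So (H) holds with $h=N-3$ and $M_s=L_{N-s}$. Take a set $S$ of size $N-3$. By \eqref{level}, Lemma \ref{triangle} applies to the three maps $P_{Si}$, $i\notin S$. It gives an element of $\mathcal S$ with image in $X_{[N]}$.

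For $N\geq9$ take $h=\lfloor N/2\rfloor$ and $M_s=N+1-s(1+\frac3N)$. Then $M_s-1\geq\frac{N-3}2\geq\frac N3$, so (H) holds. By \eqref{level}, $\rho_s\le(N-1-s)m_s$. Take $z_0$ slightly less than $\frac1N$, and
$$z_1=\frac3{2N},\qquad z_s=\frac s{N-1}\quad(2\le s\le h).$$
Then $z_h\geq\frac12$, and \eqref{test} is verified in the appendix. So Lemma \ref{averaged} applies.
\end{proof}

Together with Lemma \ref{perturb}, this proves Theorem \ref{main}(1).

\begin{proof}[Proof of Theorem \ref{rows}]
By Lemma \ref{perturb} it suffices to prove admissibility. For (1), use Lemma \ref{averaged} with $h=0$, $m_0=m$ and $z_0=\frac12$.

For (2), let $m$ be small and put $h=5+\lceil\log_2\frac1m\rceil$. Then $m\le\frac1{h+3}$, so submatrices of size at most $h+2$ are admissible by Proposition \ref{allN}. We may therefore assume $N>h+2$. Let $m_0=m$, and let $m_s$ be the smaller root of $m_s-m_s^2=m_{s-1}$. As $m\to0$ we have $m_s=(1+o(1))m$ uniformly for $s\le h$, so (H) holds.

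Let $s<h$, and suppose that the maximum defining $\rho_{s+1}$ is attained at the set $Sk$ and the row $i$. Put $a=c^S_{ik}+m_{s+1}^2<1$. By \eqref{entry}, $c^{Sj}_{ik}\le a$ for all $j$. Summing \eqref{entry} over $j$ gives
$$\rho_{s+1}\le\rho_s-c^S_{ik}+a\rho_{s+1}=\rho_s+m_{s+1}^2+a(\rho_{s+1}-1).$$
If $\rho_s+m_{s+1}^2\le1$, this forces $\rho_{s+1}\le1$, and then $\rho_{s+1}\le\rho_s+m_{s+1}^2$. By induction, $\rho_s\le1-2m+sm_h^2=1-2m+o(m)$. Hence $\frac{\rho_s}{1-m_s}\le1-\frac m2$ for all $s\le h$.

Take $z_s=\frac m4$ for $s\le4$ and $z_s=\min\{2z_{s-1},\frac12\}$ for $s\geq5$, so that $z_h=\frac12$. For $s\le4$ the left side of \eqref{test} is less than $1$. For $s\geq5$ it is less than
$$\frac1{1-z_s}\le1+2z_s\le1+4z_{s-1}\le1+s(1-m_{s-1})z_{s-1}.$$
So Lemma \ref{averaged} applies.
\end{proof}

\subsection{Cyclic updates}

To reach the sharp constant we update the indices in cyclic order.

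\begin{proposition}\label{cyclic}
Let $b>e-2$. For all large $N$, the constant matrix $\frac1{N-1+b}$ of size $N$ is admissible.
\end{proposition}

\begin{proof}
Fix $\alpha$ with $1<\alpha<\frac b{e-2}$. Put $h=\lceil2\log_2N\rceil$ and $m_0=\frac1{N-1+b}$, and let $m_s$ be the smaller root of $m_s-m_s^2=m_{s-1}$. All terms $o(1)$ below tend to $0$ as $N\to\infty$, uniformly in the other variables. For $s\le h$,
\begin{equation}\label{ms}
m_s=\frac{1+o(1)}N,\qquad m_s-m_0=\sum_{r=1}^sm_r^2=(1+o(1))\frac s{N^2}.
\end{equation}
By Proposition \ref{allN}, (H) holds for large $N$.

\textbf{Step 1: a recursion.} Update at $1,2,\dots,N,1,2,\dots$. At time $t\geq N$, label each index by its \emph{age}, the number of updates performed since its own last update. The index just updated has age $0$, and the next one to be updated has age $N-1$. Let $f_t$ be the function $f$ at time $t$, written in these labels.

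For a set $A$ of ages put $A\ominus g=\{a-g:a\in A,\ a>g\}$. Let $t\geq2N$, $Aj\subseteq\{1,\dots,N-1\}$, $j\notin A$ and $|A|\le h$. Apply Lemma \ref{update}(b), and then use Lemma \ref{update}(a) to discard the age $0$. We get
$$f_t(A,j)\le f_{t-1}(A\ominus1,j-1)+m_{|A|}\,f_{t-1}\big((Aj)\ominus1,N-1\big).$$
The first term vanishes if $j=1$. Iterating,
\begin{equation}\label{unroll}
f_t(A,j)\le\sum_{g=1}^jm_{n(g)}\,f_{t-g}\big((Aj)\ominus g,N-1\big),\qquad n(g)=|\{a\in A:a\geq g\}|.
\end{equation}
Call $g$ \emph{exceptional} if $|(Aj)\ominus g|=h+1$. In that case $|A|=h$ and $g<\min A$, and Lemma \ref{update}(c) gives
\begin{equation}\label{except}
f_{t-g}\big((Aj)\ominus g,N-1\big)\le3\max_if_{t-g}(A\ominus g,i).
\end{equation}

\textbf{Step 2: a weight.} List the numbers $a/N$, $a\in A$, as $\xi_1\geq\dots\geq\xi_h$, padding with zeros. Put $\xi_0=1$. Define
$$\varphi_r(\xi)=\frac\alpha N(e^\xi-1)+2^{r-h}(e^{10\xi}-1)\quad(\xi\geq0),\qquad\varphi_r(\xi)=0\quad(\xi<0),$$
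and
$$F(A)=1+\sum_{r=1}^h\varphi_r(\xi_r)=1+U+V,$$
where
$$U=\frac\alpha N\sum_{r=1}^h(e^{\xi_r}-1),\qquad V=\sum_{r=1}^h2^{r-h}(e^{10\xi_r}-1).$$
Also put $Y=\frac1N\sum_{r=1}^h\xi_r$, and note that $U\le2\alpha Y=o(1)$.

Let $F_g^*=3F(A\ominus g)$ if $g$ is exceptional, and $F_g^*=F((Aj)\ominus g)$ otherwise. We claim that for large $N$,
\begin{equation}\label{super}
\sum_{g=1}^jm_{n(g)}F_g^*<F(A).
\end{equation}
The $r$-th largest element of $Aj$ is at most $N\xi_{r-1}$. So for non-exceptional $g$,
$$F_g^*\le1+\sum_{r=1}^h\varphi_r\Big(\xi_{r-1}-\frac gN\Big).$$
We estimate three contributions to \eqref{super}.

First, $\sum_gn(g)=N^2Y$. By \eqref{ms}, the constant terms contribute at most
$$\sum_{g=1}^{N-1}m_{n(g)}=1-\frac{b+o(1)}N+(1+o(1))Y.$$

Second, each $\varphi_r$ is nondecreasing. So the terms involving the $\varphi_r$ contribute at most
$$(1+o(1))\sum_{r=1}^h\int_0^{\xi_{r-1}}\varphi_r\le(1+o(1))\Big(\frac{\alpha(e-2)}N+2^{1-h}e^{10}+U-\alpha Y+\frac V5\Big).$$
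The first two summands on the right come from $r=1$, and $2^{-h}\le N^{-2}$.

Third, an exceptional $g$ satisfies $g<N\xi_h$. Since $\xi_h\le V/10$, the exceptional terms contribute at most
$$3m_h\sum_{1\le g<N\xi_h}\Big(1+U+\sum_{r=1}^h2^{r-h}\big(e^{10(\xi_r-g/N)}-1\big)\Big)\le(3+o(1))\Big(\xi_h+\frac V{10}\Big)\le\Big(\frac35+o(1)\Big)V.$$

Adding these and using $U\le2\alpha Y$, the left side of \eqref{super} is at most
$$1+U-\frac{b-\alpha(e-2)-o(1)}N-(\alpha-1-o(1))Y+\Big(\frac45+o(1)\Big)V.$$
This proves \eqref{super}.

\textbf{Step 3: convergence.} Fix a large $N$. There are finitely many pairs $(A,j)$, so the left side of \eqref{super} is at most $\theta F(A)$ for some $\theta<1$. Let $\Psi_t=\max_{A,j}f_t(A,j)/F(A)$. By \eqref{unroll} and \eqref{except},
$$\Psi_t\le\theta\max_{1\le g<N}\Psi_{t-g}.$$
So $\Psi_t$ decays geometrically, uniformly for $x$ in a bounded set.

The base point at time $t$ is $W_tx$, where $W_t$ is the cyclic product of length $t$. Its distance to each $X_i$ is at most $\Psi_t$, so $\|W_{t+1}x-W_tx\|\le2\Psi_t$. Hence $W_t$ converges to an element of $\mathcal S$ with image in $X_{[N]}$.
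\end{proof}

\subsection{Sharpness}

Let $N\geq4$. For $1\le s\le N-1$ put
$$\Delta_s=\gamma+\gamma^2\big((1+\gamma)^{s-1}-1\big),$$
where $\gamma>0$ is the unique number for which $\sum_{s=1}^{N-1}\Delta_s=1$. Then $\gamma<\frac1{N-1}$, and
$$\frac1\gamma=(N-1)(1-\gamma)+(1+\gamma)^{N-1}-1.$$
The right side is $N+O(1)$. So $N\gamma\to1$, and therefore
\begin{equation}\label{asymp}
\frac1\gamma=N+e-3+o(1).
\end{equation}

\begin{proposition}\label{example}
For this $\gamma$, there are norm one projections $P_1,\dots,P_N$ in a finite dimensional normed space such that $\cos\angle(P_j,P_k)\le\gamma$ for $j\neq k$, $\bigcap_i\operatorname{Im}P_i=\{0\}$, and $T^n\not\to0$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the operators.} Let $X$ have a basis $q_S$ indexed by the nonempty proper subsets $S$ of $[N]$, and put $q_{[N]}=0$. Define operators $R_l$ and functionals $\sigma,\kappa_l$ by
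$$R_lq_S=q_{S\cup\{l\}},\qquad\sigma(q_S)=\sum_{s=|S|}^{N-1}\Delta_s,\qquad\kappa_l=\sigma-\sigma R_l.$$
Thus $\kappa_l(q_S)$ equals $\Delta_{|S|}$ if $l\notin S$, and $0$ otherwise. Also $\sigma(q_l)=1$ and $\sigma(q_{jk})=1-\gamma$. Put
$$P_lx=R_lx+\kappa_l(x)q_l,\qquad P_{jk}x=R_jR_kx+\sigma(x-R_jR_kx)\frac{q_{jk}}{1-\gamma}.$$
Then $P_l$ is a projection on $X_l=\operatorname{span}\{q_S:l\in S\}$, and $P_{jk}$ is a projection on $X_j\cap X_k$. From $P_{jk}q_k=\frac{q_{jk}}{1-\gamma}$ we get $P_{jk}P_k=P_{jk}$, and similarly $P_{jk}P_j=P_{jk}$.

Clearly $\bigcap_lX_l=\{0\}$. Since $\sigma P_l=\sigma$, we have $\sigma T^n=\sigma$, so $T^n\not\to0$. It remains to construct the norm. Evaluating on $X_j$ gives
\begin{equation}\label{rankone}
(P_kP_j-P_{jk})x=\kappa_k(P_jx)\,u_{kj},\qquad u_{kj}=q_k-\frac{q_{jk}}{1-\gamma}.
\end{equation}

Write $y\geq0$ if all coefficients of $y$ are nonnegative. The $P_l$ preserve this cone and preserve $\sigma$. So the set $\mathcal W$ of all their products, including the empty one, is bounded. On the cone we have $0\le\kappa_l\le\sigma$.

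\textbf{Step 2: the main estimate.} We show that
\begin{equation}\label{key}
|\kappa_l(Wu_{kj})|\le\gamma\qquad\text{for all }W\in\mathcal W\text{ and all }l.
\end{equation}
Write $u=u_{kj}$, and note that $\sigma(u)=0$.

Suppose first that $P_j$ does not occur in $W$. Let $S$ consist of $k$ and the indices occurring in $W$, and let $s=|S|$. Denote by $|y|$ the sum of the coefficients of $y$. We claim that
$$Wu=q_S-\frac{q_{Sj}}{1-\gamma}-y,$$
where $y\geq0$ is supported on subsets of $S$ and $|y|\geq\gamma((1+\gamma)^{s-1}-1)$.

This follows by induction on the length of $W$. A further factor $P_l$ with $l\in S$ replaces $y$ by $P_ly$, and $|P_ly|\geq|y|$. A further factor $P_l$ with $l\notin Sj$ replaces $S$ by $Sl$ and $y$ by $P_ly+b_sq_l$, where
$$b_s=\frac{\Delta_{s+1}}{1-\gamma}-\Delta_s\geq\gamma^2,\qquad|P_ly|\geq(1+\gamma)|y|.$$
This proves the claim. It follows that
$$\kappa_j(Wu)=\Delta_s-\kappa_j(y)\le\Delta_s-\gamma|y|\le\gamma.$$
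Moreover,
$$P_jWu=\kappa_j(Wu)\,q_j-\Big(\frac\gamma{1-\gamma}q_{Sj}+R_jy\Big).$$
Applying $\sigma$ shows that $\kappa_j(Wu)\geq0$, which proves \eqref{key} for $l=j$. It also shows that $P_jWu$ is a difference of two nonnegative vectors, each with $\sigma\le\gamma$. This property is preserved by $\mathcal W$. So \eqref{key} holds for every product in which $P_j$ occurs.

The remaining case is $W$ as above and $l\ne j$. A set $R$ omitting both $j$ and $l$ has $\sigma(q_R)\geq2\Delta_{|R|}$. Hence
$$0\le\kappa_l(y)\le\frac{\sigma(y)}2=\frac12\Big(\Delta_s-\frac\gamma{1-\gamma}\sigma(q_{Sj})\Big).$$
If $l\in S$, then $|\kappa_l(Wu)|=\kappa_l(y)\le\frac12\Delta_s\le\gamma$, because $\gamma<\frac13$ and $(1+\gamma)^{N-1}\le e$.

If $l\notin S$, then $s\le N-2$ and $\sigma(q_{Sj})\geq\Delta_{s+1}$. Therefore
$$|\kappa_l(Wu)|=b_s+\kappa_l(y)\le\frac{\Delta_{s+1}-\Delta_s}2+\frac{\Delta_{s+1}}{2(1-\gamma)}=\frac\gamma2(1+\omega),$$
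where
$$\omega=\gamma(1+\gamma)^s\Big(\frac\gamma{1+\gamma}+\frac1{1-\gamma}\Big).$$
For $N\geq5$ we have $\gamma<\frac14$ and $(1+\gamma)^s\le\frac e{1+\gamma}$, so $\omega\le\frac e5\cdot\frac{23}{15}<1$. For $N=4$ we have $3\gamma+3\gamma^3+\gamma^4=1$, so $\gamma<0.31$. With $s\le2$ this gives $\omega<0.9$. This completes the proof of \eqref{key}.

\textbf{Step 3: the norm.} Let $\mathcal M$ be the monoid generated by the $P_l$ and the operators $\gamma^{-1}(P_kP_j-P_{jk})$. By \eqref{rankone}, a product containing $n\geq1$ generators of the second kind has the form
$$x\mapsto\gamma^{-n}a_1\cdots a_{n-1}\,\kappa_l(Wx)\,W'u_{kj},$$
where $W,W'\in\mathcal W$ and each $a_i$ is one of the scalars estimated in \eqref{key}. So $\mathcal M$ is bounded.

Following Rota and Strang \cite{RS}, take any norm $\|\cdot\|_0$ and put $\|x\|=\sup_{M\in\mathcal M}\|Mx\|_0$. All generators of $\mathcal M$ are contractions for this norm, as required.
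\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Proposition \ref{example} gives $\gamma_N\le\gamma<\frac1{N-1}$. By \eqref{asymp}, it also gives $\frac1{\gamma_N}\geq N+e-3-o(1)$. Proposition \ref{cyclic} and Lemma \ref{perturb} give $\frac1{\gamma_N}\le N-1+b$ for every $b>e-2$ and all large $N$.
\end{proof}

\section{Robust Banach property (T)}

\begin{proof}[Proof of Theorem \ref{groups}]
Let $\beta,C,r$ be the constants attached to $c$, and put $s_0=\frac12\ln\beta$. The group $G$ is unimodular, since it is topologically generated by compact subgroups. Choose a real symmetric $\phi\in C_c(G)$ of integral $1$, and put
$$K=\operatorname{supp}\phi\cup\bigcup_{i\ne j}K_{ij},\qquad\nu=\frac{k_1+\dots+k_N}N,\qquad f_n=\nu^{*n}*\phi*\nu^{*n}.$$
The $f_n$ are real symmetric functions in $C_c(G)$ of integral $1$.

Let $\pi$ be a representation on $X\in\mathcal E$ with $\sup_{g\in K}\|\pi(g)\|\le e^{s_0}$. The operators $P_i=\pi(k_i)$ and $P_{ij}=\pi(k_{ij})$ are projections on the vectors fixed by $K_i$ and by $K_{ij}$. They satisfy $P_{ij}P_i=P_{ij}$ and $\|P_i\|\le\beta$. By \eqref{transfer}, $\cos\angle(P_i,P_j)\le\beta c_{ij}$.

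Hence $\|\pi(\nu)^n-T^\infty\|\le Cr^n$, where $T^\infty$ is a projection on the $G$-invariant vectors. Consequently $\pi(f_n)$ converges to $T^\infty\pi(\phi)T^\infty=T^\infty$, uniformly in $\pi$.

If $X\in\mathcal E$ is nonzero, then $\mathbb C\oplus X\in\mathcal E$ by Section \ref{vector}. So $G$ has property $F_X$ by Section \ref{fixed}. The constants $\frac1{N+1}$ and $\frac1N$ come from Theorem \ref{main}. The last assertion of the theorem is Proposition \ref{euclid} below.
\end{proof}

\section{Examples and applications}

\subsection{Groups acting on simplicial complexes}

\begin{corollary}
Let $\Sigma$ be a pure $n$-dimensional gallery connected complex whose $1$-dimensional links are finite and connected. Let $G$ act on $\Sigma$ as in \cite[Section 5.1]{Opp}, with one $n$-simplex as a fundamental domain and with compact stabilizers of $(n-2)$-simplices. Suppose that the Laplacian of each $1$-dimensional link has spectral gap at least $1-a$, where $0<a\le\frac1{n+2}$.

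Then $G$ has robust Banach property (T) with respect to the class consisting of:
\begin{enumerate}
\item the spaces within Banach--Mazur distance $\frac1{(n+2)a}$ of a Hilbert space;
\item the strictly $\theta$-Hilbertian spaces with $2(a/2)^\theta\le\frac1{n+2}$.
\end{enumerate}
Moreover, $G$ has property $F_{L^p}$ for $2\le p\le\frac{2\ln(2/a)}{\ln(2n+4)}$.
\end{corollary}

\begin{proof}
By \cite[Sections 4.3 and 5.1]{Opp}, the stabilizers of the $n+1$ codimension one faces of the fundamental simplex generate $G$, and $\cos^{\mathbb C}\angle(k_i,k_j)\le a$. Apply Section \ref{vector} and Theorem \ref{groups} with $N=n+1$.
\end{proof}

The corresponding statement in \cite{Opp} has $8n-3$ in place of $n+2$.

\subsection{Kac--Moody--Steinberg groups}

Let $q$ be a prime and $\Gamma$ a finite graph. The Kac--Moody--Steinberg group $G(\Gamma,\mathbb F_q)$ of \cite{EJ} has one generating subgroup of order $q$ for each vertex. Two of these subgroups generate a Heisenberg group if the vertices are adjacent, and commute otherwise. In \cite{Opp} the required size of $q$ grows with the number of vertices. Theorem \ref{rows} shows that only the degree matters.

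\begin{corollary}
Let $\Gamma$ have maximal degree at most $d$.
\begin{enumerate}
\item $G(\Gamma,\mathbb F_q)$ has property $F_{L^p}$ for $2\le p<\frac{\ln(4q)}{\ln(4d+2)}$.
\item Let $X$ have type $p_1$ and cotype $p_2$, with $\frac1{p_1}-\frac1{p_2}<\frac14$. There is $q_0$, depending only on $X$ and $d$, such that for $q\geq q_0$ the group $G(\Gamma,\mathbb F_q)$ has robust Banach property (T) with respect to $X$, and has property $F_X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Commuting subgroups have cosine $0$. So by Theorems \ref{rows}(1) and \ref{groups}, it suffices that the cosine along each edge be less than $\frac1{2d+1}$.

By \cite[Section 5.2]{Opp}, this cosine is at most $q^{-1/2}$ for Hilbert spaces. By Section \ref{vector}, it is then at most $2(4q)^{-1/p}$ for $L^p$. This gives (1). For $X$ as in (2), it tends to $0$ as $q\to\infty$, by the Schatten norm estimates of \cite[Sections 4.2 and 5.2]{Opp}.
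\end{proof}

\subsection{Euclidean motion groups}

\begin{proposition}\label{euclid}
For every $N\geq3$ there are $G,K_1,\dots,K_N$ as in Theorem \ref{groups} with the following properties. For all Hilbert spaces $H$ we have $\cos^H\angle(k_i,k_j)\le\frac1{N-1}$, and $G$ acts isometrically on a Euclidean space without a fixed point.
\end{proposition}

\begin{proof}
Let $v_1,\dots,v_N$ be the vertices of a regular simplex in $\mathbb R^{2N-2}$. Let $K_i$ be the group of isometries fixing all $v_l$ with $l\neq i$, and let $G$ be the closed group generated by the $K_i$. The fixed set of $K_i$ is the affine span of a facet. So $G$ has no fixed point.

The isometries fixing all $v_l$ with $l\neq i,j$ form a copy of $O(N+1)$. In it, $K_i$ and $K_j$ are the stabilizers of two unit vectors with inner product $t=\frac1{N-1}$. They generate this group.

The irreducible representations of $O(N+1)$ with a nonzero $O(N)$-fixed vector are the spaces of spherical harmonics. In each of them this vector is unique up to a scalar. In degree $n\geq1$, the cosine between the two fixed lines is therefore $|C_n(t)|$, where $C_n$ is the normalized zonal polynomial. Laplace's formula gives
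$$C_n(t)=\mathbb E\big(t+\mathrm i\sqrt{1-t^2}\,\zeta\big)^n,$$
where $\zeta$ is a coordinate of a uniformly distributed unit vector in $\mathbb R^N$. Thus $C_1(t)=t$, and for $n\geq2$,
$$|C_n(t)|\le\mathbb E\big(t^2+(1-t^2)\zeta^2\big)=t^2+\frac{1-t^2}N=t.$$
The Peter--Weyl theorem completes the proof.
\end{proof}

\appendix
\section{The inequalities for $N\geq9$}

We verify \eqref{test} for the parameters chosen in Proposition \ref{allN}. Put
$$w_s=M_s-1=N-s-\frac{3s}N\geq3.$$
Then $\frac{\rho_s}{1-m_s}\le\frac{N-1-s}{w_s}$.

For $s=0$ the inequality holds for every $z_0<\frac1N$.

For $s=1$ it suffices, by continuity, to prove the strict inequality with $z_0=\frac1N$. This follows from
$$(N+2)\,w_1\Big(1-\frac3{2N}\Big)-(N-2)(N+1)=\frac{N-9}2+\frac3{2N}+\frac9{N^2}>0.$$

For $s\geq2$ the left side of \eqref{test} is at most $1+\frac{s-1+3s/N}{w_s}$. So for $s=2$ we need $\frac{N+6}{w_2}<3(1-m_1)$. The left side decreases with $N$ and the right side increases. At $N=9$ the inequality reads $\frac{45}{19}<\frac{69}{26}$.

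For $3\le s\le h$ we need
$$\Big(1+\frac{3s}{N(s-1)}\Big)\frac{N-1}{s\,w_s}<1-m_{s-1}.$$
The right side exceeds $\frac45$, since $w_{s-1}>4$. For $N=9$ the left side equals $\frac45$ at $s=3$ and $\frac{26}{33}$ at $s=4$. For $N\geq10$, the function $s\,w_s$ is concave in $s$, so
$$s\,w_s\geq\min\Big\{3\Big(N-3-\frac9N\Big),\frac{N(N-3)}4\Big\}\geq1.9\,(N-1).$$
The left side is then at most $1.45/1.9<\frac45$.

\end{document}
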